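\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of the Linear Instability/Stability Criterion\\ for the Magnetic Rayleigh--Taylor Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Jiang and S.~Jiang found the critical field strength for the linearized Rayleigh--Taylor problem of a viscous, non-resistive, incompressible fluid in a bounded domain. We give a short proof of their theorem, including the formula for the growth rate, all stability estimates and the strong convergence to a steady state. One maximization produces the growing mode, one substitution produces the global solution, and two energy identities control its behavior. The argument also repairs the original proof of convergence, and it applies to the compressible (Parker) problem as well.
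\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider a viscous, incompressible magnetohydrodynamic fluid without resistivity in a bounded $C^2$ domain $\Omega\subset\mathbb{R}^3$. Near a rest state with density $\bar\rho=\bar\rho(x_3)$ and magnetic field $me_i$, where $m\neq0$ is a constant and $i=1$ or $3$, the linearized equations are
\begin{equation}\label{inc}
\left\{\begin{array}{l}
\varrho_t+\bar\rho'u_3=0,\\[1mm]
\bar\rho u_t+\nabla(q+\lambda_0mN_i)=\mu\Delta u+\lambda_0m\partial_iN-g\varrho e_3,\\[1mm]
N_t=m\partial_iu,\qquad \dv u=\dv N=0,
\end{array}\right.
\end{equation}
supplemented by
\begin{equation}\label{data}
(\varrho,u,N)|_{t=0}=(\varrho_0,u_0,N_0),\qquad u|_{\partial\Omega}=0.
\end{equation}
The functions $\varrho,u,N,q$ are the perturbations of density, velocity, magnetic field and pressure. The viscosity $\mu$, the permeability $\lambda_0$ and the gravitational acceleration $g$ are positive constants. The profile is of Rayleigh--Taylor (RT) type:
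\begin{equation}\label{RT}
\bar\rho\in C^1(\bar\Omega),\qquad \inf_\Omega\bar\rho>0,\qquad \bar\rho'>0\ \text{ at some point of }\Omega.
\end{equation}

The influence of a magnetic field on the RT instability has been studied since Kruskal and Schwarzschild \cite{KS}. Jiang and Jiang \cite[Theorem 2.1]{JJ} showed that \eqref{inc}--\eqref{data} changes from unstable to stable when $|m|$ passes a finite critical value, even if the field is horizontal. Their proof has three parts.

The growing mode is obtained by the modified variational method of Guo and Tice \cite{GT}. One solves a family of eigenvalue problems, proves monotonicity, Lipschitz continuity and endpoint properties of the top eigenvalue $\alpha(s)$, and then solves $\alpha(s)=s^2$. The later abstract theory \cite{JJZ} follows the same route. The stable solution is obtained by a short-time iteration of nonstationary Stokes problems, an $H^2$ Gronwall estimate and continuation. Finally, its convergence is deduced from an $L^1$-in-time bound on the velocity, which does not hold as stated (see Remark \ref{gap}).

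General results on damped second-order equations cover parts of the theorem. The form method of Mugnolo \cite{Mu} gives well-posedness in $H^1\times L^2$. The domain of its generator controls only the sum of the viscous and restoring forces, so it does not directly give $u\in C^0([0,\infty),H^2)$. Cheng, Lin and Wang \cite{CLW} count the unstable eigenvalues in a much more general setting, using Fredholm pencils and the Gohberg--Sigal theorem. We use neither result.

Our first aim is to replace each of the three parts by a direct argument of a few lines. No family of eigenvalue problems, iteration or continuation is needed, and the only tools are standard facts on the stationary Stokes system and on semigroups.

The underlying ideas have precedents. The use of the displacement and its potential energy goes back to \cite{BFKK}, and the two energy identities are, up to completing a square, those of \cite{JJ}. Describing a growth rate as the supremum of the roots of scalar quadratic equations is an idea of Duffin \cite{Du} and, for dissipative fluids, of Barston \cite{Ba}. Our substitution is of the kind used by Pego \cite{Pe} in viscoelasticity. Testing with the displacement to identify the limiting energy is a familiar device for damped gradient systems; see Alvarez \cite{Al}. Our contribution is to combine these into a complete short proof.

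Our second aim is to treat the compressible result \cite[Theorem 2.2]{JJ} by the same argument. There the pressure law is $p(\rho)=A_0\rho^\gamma$, with $A_0>0$ and $\gamma\ge1$, and the equilibrium field is $m_{\rm c}(x_3)e_1$. The function $m_{\rm c}\in C^1(\bar\Omega)$ has no zero in $\bar\Omega$ and satisfies
\begin{equation}\label{bal}
p'(\bar\rho)\bar\rho'+\lambda_0m_{\rm c}m_{\rm c}'=-g\bar\rho .
\end{equation}
With a second viscosity coefficient $\mu_0>0$, the linearized Parker problem consists of \eqref{data} and
\begin{equation}\label{com}
\left\{\begin{array}{l}
\varrho_t=Ru,\qquad N_t=Su,\qquad \dv N=0,\\[1mm]
\bar\rho u_t=\mu\Delta u+\mu_0\nabla\dv u+\mathcal F(\varrho,N),
\end{array}\right.
\end{equation}
where
\begin{gather*}
Rw:=-\dv(\bar\rho w),\qquad Sw:=m_{\rm c}\Gamma w-m_{\rm c}'w_3e_1,\qquad \Gamma w:=\partial_1w-e_1\dv w,\\
\mathcal F(\varrho,N):=-\nabla\big(p'(\bar\rho)\varrho+\lambda_0m_{\rm c}N_1\big)+\lambda_0m_{\rm c}'N_3e_1+\lambda_0m_{\rm c}\partial_1N-g\varrho e_3 .
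\end{gather*}

Section \ref{sec2} states the two theorems, and Sections \ref{sec3} and \ref{sec4} prove them. Section \ref{sec5} supplies a proof of the form of Stokes regularity that both \cite{JJ} and this paper use. It also shows that one regularity assertion in the compressible theorem needs an extra hypothesis.

\section{Main results}\label{sec2}

All function spaces are real, and they and all spatial integrals are taken over $\Omega$. We write
\[
\|\cdot\|:=\|\cdot\|_{L^2},\qquad H^1_\sigma:=\{w\in H^1_0\mid\dv w=0\},\qquad J(w):=\int\bar\rho|w|^2\dx .
\]
A quadratic form and its symmetric bilinear form are denoted by the same letter. The displacement belonging to a velocity $u$ is
\[
\eta(t):=\int_0^tu(\tau)\,\dd\tau .
\]
Constants $C$ may depend on $\Omega$, the equilibrium and the physical parameters, but not on the viscosities, the data or $t$. Equations are understood in the sense of distributions. We often use the one-directional Poincar\'e inequality
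\begin{equation}\label{poin}
\|f\|\le C\|\partial_jf\|\qquad(f\in H^1_0,\ j=1,2,3).
\end{equation}
We also use the following standard facts.
\begin{itemize}
\item[(F1)] Smooth, compactly supported solenoidal fields are dense in $H^1_\sigma$. An element of $H^{-1}$ that vanishes on $H^1_\sigma$ is the gradient of an $L^2$ function. The divergence has a bounded right inverse from the mean-zero functions in $L^2$ to $H^1_0$. See \cite[Chapter III]{Ga}.
\item[(F2)] Let $a_1,a_2,a_3>0$ be constants and $h\in L^2$. If $w\in H^1_\sigma$ and $\sum_ka_k\int\partial_kw\cdot\partial_k\varphi\dx=\int h\cdot\varphi\dx$ for all $\varphi\in H^1_\sigma$, then $w\in H^2$. See \cite{HS} for such Stokes systems, or Subsection \ref{stokes} for a proof.
\item[(F3)] On a Hilbert space, the sum $\mathcal G$ of a nonpositive self-adjoint operator and a bounded operator generates an analytic $C_0$-semigroup. In particular, $t\mapsto e^{t\mathcal G}y$ is smooth from $(0,\infty)$ into the domain of $\mathcal G$ for every $y$. See \cite[Sections 2.5 and 3.2]{Pa}.
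\end{itemize}

\subsection{Incompressible case}

Define
\begin{equation}\label{forms}
E(w):=\int\big(g\bar\rho'w_3^2-\lambda_0m^2|\partial_iw|^2\big)\dx,\qquad V(w):=\mu\|\nabla w\|^2,
\end{equation}
and the critical number
\[
m^i_{\rm C}:=\Bigg(\sup_{0\ne w\in H^1_\sigma}\frac{g\int\bar\rho'w_3^2\dx}{\lambda_0\|\partial_iw\|^2}\Bigg)^{1/2}.
\]
It is finite by \eqref{poin}. It is positive, as one sees from $w=(0,\partial_3\psi,-\partial_2\psi)$ with a test function $\psi\neq0$ supported where $\bar\rho'>0$.

\begin{thm}[Jiang--Jiang]\label{thm1}
Assume \eqref{RT}.
\begin{itemize}
\item[(1)] Let $|m|<m^i_{\rm C}$. There are $\Lambda>0$, $\tilde u\in H^1_\sigma\cap H^2$ with $J(\tilde u)=1$, and $\tilde q\in H^1$, such that
\begin{gather}
\Lambda^2\bar\rho\tilde u=\Lambda\mu\Delta\tilde u-\nabla(\Lambda\tilde q+\lambda_0m^2\partial_i\tilde u_i)+\lambda_0m^2\partial_i^2\tilde u+g\bar\rho'\tilde u_3e_3,\label{bvp}\\
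\Lambda^2=\sup_{w\in H^1_\sigma,\ J(w)=1}\{E(w)-\Lambda V(w)\}=E(\tilde u)-\Lambda V(\tilde u).\label{rate}
\end{gather}
The functions
\begin{equation}\label{mode}
(\varrho,u,N,q)=e^{\Lambda t}\big(-\bar\rho'\tilde u_3/\Lambda,\ \tilde u,\ m\partial_i\tilde u/\Lambda,\ \tilde q\big)
\end{equation}
solve \eqref{inc}, and each of $\|\varrho\|$, $\|(u_1,u_2)\|$, $\|u_3\|$, $\|(N_1,N_2)\|$, $\|N_3\|$ tends to infinity as $t\to\infty$.

\item[(2)] Let $|m|>m^i_{\rm C}$, $u_0\in H^1_\sigma\cap H^2$, $(\varrho_0,N_0,\partial_iN_0)\in L^2$ and $\dv N_0=0$. Then \eqref{inc}--\eqref{data} has a unique solution $(\varrho,u,N)\in C^0([0,\infty),L^2\times H^2\times L^2)$. With $Q_0:=\lambda_0m\partial_iN_0-g\varrho_0e_3$, it satisfies, for all $t>0$,
\begin{align}
&\|(\varrho_t,u_t,N_t,u,\partial_iu)\|^2+\mu\int_0^t\|u_\tau\|_{H^1}^2\dd\tau\le C\|(\varrho_0,\partial_iu_0,\mu\Delta u_0,\partial_iN_0)\|^2,\label{e1}\\
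&\|(u,\eta,\partial_i\eta)\|^2+\mu\int_0^t\|u\|_{H^1}^2\dd\tau\le C\|(u_0,Q_0)\|^2,\label{e2}\\
&\|(\varrho,N)\|^2\le C\|(\varrho_0,u_0,N_0,Q_0)\|^2,\label{e3}\\
&\mu\|\nabla u\|^2\le C\|(\varrho_0,\partial_iu_0,\mu\Delta u_0,\partial_iN_0)\|^2.\label{e4}
\end{align}
Furthermore, there is $(\varrho_\infty,N_\infty)\in L^2$ such that
\begin{gather}
\|(\varrho-\varrho_\infty,N-N_\infty,u_t)\|+\|u\|_{H^1}\to0\quad\text{as }t\to\infty,\label{lim}\\
\int(\lambda_0mN_\infty\cdot\partial_i\varphi+g\varrho_\infty\varphi_3)\dx=0\quad\text{for all }\varphi\in H^1_\sigma.\label{steady}
\end{gather}
\end{itemize}
\end{thm}

\begin{rem}
This is \cite[Theorem 2.1]{JJ} in full. We have restored the factor $1/\Lambda$ in the third entry of \eqref{mode}, which appears in the proof there but not in the statement. We have also removed an unneeded term $N_0$ from the right side of \eqref{e4}.
\end{rem}

\begin{rem}\label{gap}
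In \cite[Subsection 3.2]{JJ}, the convergence of $N$ is derived from $\int_t^\infty\|\partial_iu\|\dd\tau\le C\|u_0\|$, and that of $\varrho$ from a similar bound. This inequality fails if $u_0=0$ and $Q_0$ is not a gradient, because then $u\not\equiv0$. Estimate \eqref{e2} bounds the norm of the time integral, not the time integral of the norm. Our proof of \eqref{lim} needs no such bound.
\end{rem}

The plan of the proof is as follows. Both $\varrho$ and $N$ are determined by $\eta$, which behaves like a damped oscillator with mass $J$, friction $V$ and potential energy $-E$. If $E$ takes a positive value, the growth rate is the largest $s$ for which $s^2J(w)+sV(w)\le E(w)$ has a solution $w\ne0$. If $-E$ is positive definite, we use it as a norm and measure the distance from $\eta$ to the equilibrium displacement.

\subsection{Compressible case}

Define
\begin{align*}
E_{\rm c}(w)&:=\int\big(g\bar\rho'w_3^2+2g\bar\rho w_3\dv w-p'(\bar\rho)\bar\rho|\dv w|^2-\lambda_0m_{\rm c}^2|\Gamma w|^2\big)\dx,\\
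V_{\rm c}(w)&:=\mu\|\nabla w\|^2+\mu_0\|\dv w\|^2,\qquad
\mathrm{C_r}:=\sup_{w\in H^1_0,\ \Gamma w\ne0}\frac{E_{\rm c}(w)}{\lambda_0\|\Gamma w\|^2}.
\end{align*}
Note that $\Gamma w=(-\partial_2w_2-\partial_3w_3,\ \partial_1w_2,\ \partial_1w_3)$. We write $N^0_j$ for the components of $N_0$.

\begin{thm}[Jiang--Jiang]\label{thm2}
Assume \eqref{RT} and \eqref{bal}.
\begin{itemize}
\item[(1)] Let $\mathrm{C_r}>0$. There are $\Lambda>0$ and $\tilde u\in H^1_0\cap H^2$ with $J(\tilde u)=1$, such that
\[
\Lambda^2=\sup_{w\in H^1_0,\ J(w)=1}\{E_{\rm c}(w)-\Lambda V_{\rm c}(w)\}=E_{\rm c}(\tilde u)-\Lambda V_{\rm c}(\tilde u)
\]
and $(\varrho,u,N)=e^{\Lambda t}(R\tilde u/\Lambda,\tilde u,S\tilde u/\Lambda)$ solves \eqref{com}. Each of $\|(u_1,u_2)\|$, $\|u_3\|$, $\|(N_1,N_2)\|$, $\|N_3\|$ tends to infinity, and so does $\|\varrho\|$ if $\bar\rho'\ge0$.

\item[(2)] Let $\mathrm{C_r}<0$, $u_0\in H^1_0\cap H^2$, $(\varrho_0,N^0_1)\in H^1$, $(N_0,\partial_1N_0)\in L^2$ and $\dv N_0=0$. Then \eqref{com}, \eqref{data} has a unique solution $(\varrho,u,N)\in C^0([0,\infty),L^2\times H^2\times L^2)$. The function $\varrho+\bar\rho'\eta_3$ belongs to $C^0([0,\infty),H^1)$, and so does $\varrho$ if $\bar\rho\in H^2$. With $P_0:=-\mathcal F(\varrho_0,N_0)$ and $I_0:=J(u_t(0))-E_{\rm c}(u_0)$, we have
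\begin{align*}
&\|(\varrho_t,u_t,N_t,u,\partial_1u,\dv u)\|^2+\mu\int_0^t\|u_\tau\|_{H^1}^2\dd\tau\le CI_0,\\
&\|(u,\eta,\partial_1\eta,\dv\eta)\|^2+\mu\int_0^t\|u\|_{H^1}^2\dd\tau\le C\|(u_0,P_0)\|^2,\\
&\|(\varrho,N)\|^2\le C\|(\varrho_0,u_0,N_0,P_0)\|^2,\qquad \mu\|\nabla u\|^2\le C\big(\|(u_0,P_0)\|^2+I_0\big),
\end{align*}
and
\begin{equation}\label{I0}
\begin{aligned}
I_0\le C\big(&\|(\varrho_0,N_1^0)\|_{H^1}^2+(\mu+\mu_0)^2\|\Delta u_0\|^2\\
&+\|(\partial_1u_0,\dv u_0,N_3^0,\partial_1N_0)\|^2\big).
\end{aligned}
\end{equation}
Moreover, \eqref{lim} holds for some $(\varrho_\infty,N_\infty)\in L^2$ with $\mathcal F(\varrho_\infty,N_\infty)=0$ in $H^{-1}$.
\end{itemize}
\end{thm}

\begin{rem}
Apart from dropping some unneeded terms on the right sides, this statement corrects \cite[Theorem 2.2]{JJ} in three places. There, $\varrho(t)\in H^1$ is asserted for every $C^1$ profile, which is false (Subsection \ref{density}). The bound for $I_0$ is printed there without squares and without the terms $N_1^0$, $\partial_1(u_0)_2$, $\partial_1(u_0)_3$. In the steady equation, the coefficient $m_{\rm c}'$ of $N_3$ is printed as $m_{\rm c}$.
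\end{rem}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $U:=H^1_\sigma$. The three propositions of this section use only that $U$ is a closed subspace of $H^1_0$, that $E$ and $V$ are bounded quadratic forms on $U$ with $V(w)\ge\mu\|\nabla w\|^2$, and the following properties.
\begin{itemize}
\item[(P1)] $E\le CJ$, and $E$ is weakly sequentially upper semicontinuous on $U$.
\item[(P2)] There are bounded operators $L,D:H^2\to L^2$ such that $E(w,\varphi)=\int Lw\cdot\varphi\dx$ and $V(w,\varphi)=-\int Dw\cdot\varphi\dx$ for $w\in U\cap H^2$ and $\varphi\in U$.
\item[(P3)] If $w\in U$, $h\in L^2$ and $V(w,\varphi)=\int h\cdot\varphi\dx$ for all $\varphi\in U$, then $w\in H^2$.
\end{itemize}
For the forms \eqref{forms}, (P1) follows from \eqref{RT} and Rellich's theorem, (P3) is a case of (F2), and (P2) holds with $Lw=\lambda_0m^2\partial_i^2w+g\bar\rho'w_3e_3$ and $D=\mu\Delta$.

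\subsection{Linear instability}

We maximize the growth rate itself.

\begin{pro}\label{p1}
Suppose that $E$ takes a positive value on $U$. Then there are $\Lambda>0$ and $\tilde u\in U$ with $J(\tilde u)=1$, such that the form $\Lambda^2J+\Lambda V-E$ is nonnegative on $U$ and vanishes at $\tilde u$. Consequently,
\begin{equation}\label{EL}
\Lambda^2J(\tilde u,\varphi)+\Lambda V(\tilde u,\varphi)=E(\tilde u,\varphi)\quad\text{for all }\varphi\in U.
\end{equation}
\end{pro}

\begin{proof}
The set
\[
\Sigma:=\{(s,w)\in(0,\infty)\times U\mid J(w)=1,\ s^2+sV(w)\le E(w)\}
\]
is nonempty, and $s^2+sV(w)\le C$ on it. So the supremum $\Lambda$ of $s$ over $\Sigma$ is positive and finite. Take $(s_n,w_n)\in\Sigma$ with $s_n\to\Lambda$. Then $V(w_n)$ is bounded, so a subsequence of $w_n$ converges to some $\tilde u$, weakly in $U$ and strongly in $L^2$. By semicontinuity, $(\Lambda,\tilde u)\in\Sigma$.

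If $J(w)=1$ and $\Lambda^2+\Lambda V(w)<E(w)$, then $(\Lambda+\varepsilon,w)\in\Sigma$ for small $\varepsilon>0$, which is impossible. Thus the form is nonnegative, and it vanishes at $\tilde u$. Its first variation at this minimum is \eqref{EL}.
\end{proof}

Now let $|m|<m^i_{\rm C}$. Then $E$ takes a positive value, and Proposition \ref{p1} gives \eqref{rate}. Equation \eqref{EL} has the form required in (F2), with $a_k=\Lambda\mu+\lambda_0m^2\delta_{ik}$, so $\tilde u\in H^2$. By (F1),
\[
\Lambda\mu\Delta\tilde u+L\tilde u-\Lambda^2\bar\rho\tilde u=\nabla\pi\quad\text{for some }\pi\in H^1 .
\]
Setting $\tilde q:=(\pi-\lambda_0m^2\partial_i\tilde u_i)/\Lambda$ gives \eqref{bvp}, and hence \eqref{mode} solves \eqref{inc}.

Since $E(\tilde u)>0$, we have $\bar\rho'\tilde u_3\ne0$. Also $(\tilde u_1,\tilde u_2)\ne0$, for otherwise $\partial_3\tilde u_3=\dv\tilde u=0$ and \eqref{poin} would give $\tilde u_3=0$. By \eqref{poin} again, $\partial_i\tilde u_3\neq0$ and $\partial_i(\tilde u_1,\tilde u_2)\ne0$. So all five norms are positive multiples of $e^{\Lambda t}$, and part (1) is proved.

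\subsection{Linear stability}\label{stab}

The equations for $\varrho$ and $N$ say that
\begin{equation}\label{rec}
\varrho=\varrho_0-\bar\rho'\eta_3,\qquad N=N_0+m\partial_i\eta .
\end{equation}
This gives $\dv N=0$ and $\lambda_0m\partial_iN-g\varrho e_3=L\eta+Q_0$. By (F1), in the class of the theorem the problem \eqref{inc}--\eqref{data} is therefore equivalent to
\begin{equation}\label{osc}
J(u_t,\varphi)+V(u,\varphi)=E(\eta,\varphi)+\int F\cdot\varphi\dx\quad(\varphi\in U),\qquad u(0)=u_0,
\end{equation}
with $F=Q_0$. We solve this for all times at once, whatever the sign of $E$.

\begin{pro}\label{p2}
For $u_0\in U\cap H^2$ and $F\in L^2$, problem \eqref{osc} has a unique solution $u\in C^0([0,\infty),U\cap H^2)$. It belongs to $C^1([0,\infty),L^2)\cap C^\infty((0,\infty),H^2)$, and
\begin{equation}\label{ut0}
\|u_t(0)\|\le C\|Du_0+F\|.
\end{equation}
\end{pro}

\begin{proof}
Give $L^2$ the inner product $J$. Let $H$ be the closure of $U$ in $L^2$, and let $\Pi$ be the orthogonal projection onto $H$. On $U\cap H^2$ define
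\[
Aw:=-\Pi(Dw/\bar\rho),\qquad Bw:=\Pi(Lw/\bar\rho),\qquad\text{and set}\quad f:=\Pi(F/\bar\rho).
\]
Then \eqref{osc} reads $u_t+Au=B\eta+f$. In particular, every solution belongs to $C^1([0,\infty),H)$ and satisfies \eqref{ut0}. By (P2) and (P3), $A$ is the self-adjoint operator in $H$ associated with the coercive form $V$. It is thus an isomorphism of $U\cap H^2$ onto $H$, and $T:=BA^{-1}$ is bounded on $H$.

Substitute $z:=u+A\eta$. Then $z_t=B\eta+f=T(z-u)+f$, so $Y=(u,z)$ satisfies
\begin{equation}\label{sys}
Y_t=\mathcal GY+(f,f),\quad Y(0)=Y_0:=(u_0,u_0),\qquad
\mathcal G:=\begin{pmatrix}-A&0\\0&0\end{pmatrix}+\begin{pmatrix}-T&T\\-T&T\end{pmatrix}.
\end{equation}
Conversely, \eqref{sys} gives $(z-u)_t=Au$, hence $z-u=A\eta$, and hence \eqref{osc}.

By (F3), $\mathcal G$ generates an analytic semigroup on $H\times H$. Its domain $(U\cap H^2)\times H$ contains $Y_0$. The unique classical solution of \eqref{sys} is therefore
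\[
Y(t)=Y_0+\int_0^te^{\tau\mathcal G}\big(\mathcal GY_0+(f,f)\big)\dd\tau .
\]
As a function with values in the domain of $\mathcal G$, it is continuous for $t\ge0$ and smooth for $t>0$.
\end{proof}

Suppose next that $W:=-E$ satisfies
\begin{equation}\label{pos}
\|w\|^2\le CW(w)\quad\text{for all }w\in U.
\end{equation}
Let $X$ be the completion of $U$ for the inner product $W$. By the Riesz theorem there is $\eta_\infty\in X$ with
\[
W(\eta_\infty,\varphi)=\int F\cdot\varphi\dx\quad(\varphi\in U),\qquad W(\eta_\infty)\le C\|F\|^2 .
\]
For the solution of \eqref{osc}, define
\[
K(t):=J(u)+W(\eta-\eta_\infty),\qquad I(t):=J(u_t)+W(u).
\]

\begin{pro}\label{p3}
If \eqref{pos} holds, then for all $t\ge0$
\begin{gather}
K(t)+2\int_0^tV(u)\dd\tau=K(0),\qquad I(t)+2\int_0^tV(u_\tau)\dd\tau=I(0),\label{en}\\
W(\eta)\le4K(0)\le C\|(u_0,F)\|^2,\qquad V(u)\le\sqrt{K(t)I(t)}.\label{cs}
\end{gather}
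Moreover, $K(t)\to0$ and $I(t)\to0$ as $t\to\infty$.
\end{pro}

\begin{proof}
With $\xi:=\eta-\eta_\infty$, equation \eqref{osc} becomes
\begin{equation}\label{hom}
J(u_t,\varphi)+V(u,\varphi)+W(\xi,\varphi)=0\quad(\varphi\in U).
\end{equation}
The choice $\varphi=u$ gives $K'=-2V(u)$ and, by Cauchy--Schwarz, $V(u)\le\sqrt{KI}$. Differentiating \eqref{hom} for $t>0$ and choosing $\varphi=u_t$ gives $I'=-2V(u_t)$. Both $K$ and $I$ are continuous at $t=0$, so \eqref{en} follows. Since $W(\xi)$ and $W(\eta_\infty)$ are at most $K(0)=J(u_0)+W(\eta_\infty)$, we also obtain \eqref{cs}.

The function $I$ is bounded by a multiple of $V(u_t)+V(u)$, so it is integrable on $(0,\infty)$ by \eqref{en}. Being nonincreasing, it tends to zero. Hence $J(u_t)$, $J(u)$ and $V(u)$ tend to zero, and $W(\xi)$ tends to $\ell:=\lim_{t\to\infty}K(t)\ge0$.

By \eqref{hom}, $W(\xi,\varphi)\to0$ for each $\varphi\in U$. As $\xi$ is bounded in $X$, this extends to each $\varphi\in X$, in particular to $\eta_\infty$. Now take $\varphi=\eta=\xi+\eta_\infty$ in \eqref{hom}. Since $\eta$ is bounded in $L^2$,
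\[
\frac12\frac{\dd}{\dd t}V(\eta)=-J(u_t,\eta)-W(\xi,\eta_\infty)-W(\xi)\longrightarrow-\ell .
\]
But $V(\eta)\ge0$ for all $t$, so $\ell=0$.
\end{proof}

Now let $|m|>m^i_{\rm C}$. Then $W(w)\ge\lambda_0\big(m^2-(m^i_{\rm C})^2\big)\|\partial_iw\|^2$, and \eqref{poin} gives
\begin{equation}\label{equiv}
C^{-1}\|(w,\partial_iw)\|^2\le W(w)\le C\|\partial_iw\|^2\quad(w\in U).
\end{equation}
Existence and uniqueness follow from Proposition \ref{p2}. By \eqref{ut0}, \eqref{cs} and \eqref{equiv},
\[
K(0)\le C\|(u_0,Q_0)\|^2,\qquad K(0)+I(0)\le C\|(\varrho_0,\partial_iu_0,\mu\Delta u_0,\partial_iN_0)\|^2 .
\]
The identity for $I$, together with $(\varrho_t,N_t)=(-\bar\rho'u_3,m\partial_iu)$, gives \eqref{e1}. The identity for $K$ and the bound on $W(\eta)$ give \eqref{e2}, and then \eqref{rec} gives \eqref{e3}. The bound $V(u)\le\sqrt{KI}$ gives \eqref{e4}.

Since $K,I\to0$, we have $\|u_t\|+\|u\|_{H^1}\to0$, and $\eta(t)$ converges in $X$. By \eqref{equiv} and \eqref{rec}, $(\varrho,N)(t)$ is Cauchy in $L^2$ as $t\to\infty$, which proves \eqref{lim}. Letting $t\to\infty$ in
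\[
J(u_t,\varphi)+V(u,\varphi)+\int(\lambda_0mN\cdot\partial_i\varphi+g\varrho\varphi_3)\dx=0
\]
yields \eqref{steady}. This proves Theorem \ref{thm1}.

\begin{rem}
Uniqueness persists if $u$ is continuous in $H^2$ only for $t>0$ and the data are attained in $L^2$. For the difference of two solutions, $y:=J(u)+\|(\varrho,N)\|^2$ satisfies $y'+2V(u)\le C\sqrt y\,\|u\|_{H^1}$. Hence $y'\le Cy/\mu$, and $y=0$. The same holds for \eqref{com}.
\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We apply Propositions \ref{p1}--\ref{p3} with $(U,E,V)=(H^1_0,E_{\rm c},V_{\rm c})$. The role of (F2) is taken by the regularity theorem for strongly elliptic systems \cite[Chapter 4]{Mc}.
\begin{itemize}
\item[(F4)] Let $a^{kl}_{\alpha\beta}\in C^1(\bar\Omega)$ define a uniformly positive definite quadratic form on $3\times3$ matrices. If $w\in H^1_0$ and $\sum_{k,l,\beta}\partial_k(a^{kl}_{\alpha\beta}\partial_lw_\beta)\in L^2$ for each $\alpha$, then $w\in H^2$.
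\end{itemize}
This gives (P3). Completing the square in $\dv w$ gives
\begin{equation}\label{upper}
E_{\rm c}(w)\le\int\Big[\Big(g\bar\rho'+\frac{g^2\bar\rho}{p'(\bar\rho)}\Big)w_3^2-\lambda_0m_{\rm c}^2|\Gamma w|^2\Big]\dx\le CJ(w).
\end{equation}
The first two terms in the definition of $E_{\rm c}$ are weakly sequentially continuous by Rellich's theorem, and the last two are concave. So (P1) holds.

For (P2), take $D=\mu\Delta+\mu_0\nabla\dv$ and $Lw:=\mathcal F(Rw,Sw)$. Using \eqref{bal}, we find
\[
Lw=\nabla\big(p'(\bar\rho)\bar\rho\dv w-\lambda_0m_{\rm c}^2(\Gamma w)_1-g\bar\rho w_3\big)+\lambda_0m_{\rm c}^2\partial_1\Gamma w+g\dv(\bar\rho w)e_3 .
\]
Thus $L$ is bounded from $H^2$ to $L^2$, and one integration by parts gives $\int Lw\cdot\varphi\dx=E_{\rm c}(w,\varphi)$.

\subsection{Linear instability}

If $\mathrm{C_r}>0$, Proposition \ref{p1} provides $\Lambda$ and $\tilde u$ with the stated variational property, and $\Lambda^2\bar\rho\tilde u=\Lambda D\tilde u+L\tilde u$ weakly. The principal part of this system comes from the quadratic form
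\[
\Lambda\mu|\nabla w|^2+\big(\Lambda\mu_0+p'(\bar\rho)\bar\rho\big)|\dv w|^2+\lambda_0m_{\rm c}^2|\Gamma w|^2,
\]
and the other terms lie in $L^2$. So $\tilde u\in H^2$ by (F4), and the stated mode solves \eqref{com}.

It remains to see that its components do not vanish. All cases follow from $E_{\rm c}(\tilde u)>0$ and \eqref{poin}.
\begin{itemize}
\item By \eqref{upper}, $\tilde u_3\ne0$. Hence $(S\tilde u)_3=m_{\rm c}\partial_1\tilde u_3\ne0$.
\item If $(S\tilde u)_2=0$, then $\tilde u_2=0$, and so $(S\tilde u)_1=-\partial_3(m_{\rm c}\tilde u_3)\ne0$.
\item If $\tilde u_1=\tilde u_2=0$, the first two terms of $E_{\rm c}(\tilde u)$ add up to $g\int\partial_3(\bar\rho\tilde u_3^2)\dx=0$. This contradicts $E_{\rm c}(\tilde u)>0$.
\item If $R\tilde u=0$, these two terms add up to $-g\int\bar\rho'\tilde u_3^2\dx$. This gives the same contradiction when $\bar\rho'\ge0$.
\end{itemize}

\subsection{Linear stability}

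As in Subsection \ref{stab}, the problem is equivalent to \eqref{osc} with $F=-P_0\in L^2$, together with
\begin{equation}\label{recc}
\varrho=\varrho_0+R\eta,\qquad N=N_0+S\eta .
\end{equation}
The constraint on $N$ is preserved because $\dv Sw=0$. Proposition \ref{p2} gives existence and uniqueness. The function $\varrho+\bar\rho'\eta_3=\varrho_0-\bar\rho\dv\eta$ is continuous in $H^1$. If $\bar\rho\in H^2$, so is $\bar\rho'\eta_3$, since multiplication is bounded from $H^1\times H^2$ to $H^1$.

Let $\mathrm{C_r}<0$ and $W=-E_{\rm c}$. Then $W(w)\ge\lambda_0|\mathrm{C_r}|\,\|\Gamma w\|^2$ on $H^1_0$. (If $\Gamma w=0$, then $w_3=0$, and this follows from \eqref{upper}.) By \eqref{poin}, $\|w_3\|^2\le CW(w)$. The definition of $E_{\rm c}$ and Young's inequality then give
\[
\|\dv w\|^2\le C\big(W(w)+\|w_3\|^2\big)\le CW(w).
\]
As $\partial_1w=\Gamma w+e_1\dv w$, we conclude that
\[
C^{-1}\|(w,\partial_1w,\dv w,Rw,Sw)\|^2\le W(w)\le C\|(\partial_1w,\dv w)\|^2 .
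\]

Proposition \ref{p3} now applies, with $I(0)=I_0$. The four estimates follow from \eqref{en}, \eqref{cs} and \eqref{recc}. Inequality \eqref{I0} follows from \eqref{ut0}, the definition of $P_0$ and $\|u_0\|_{H^2}\le C\|\Delta u_0\|$. Since $K,I\to0$, the pair $(R\eta,S\eta)$ converges in $L^2$ and \eqref{lim} holds. Finally, $\mathcal F$ is bounded from $L^2$ to $H^{-1}$, so letting $t\to\infty$ in the momentum equation gives $\mathcal F(\varrho_\infty,N_\infty)=0$. This proves Theorem \ref{thm2}.

\section{Additional results}\label{sec5}

\subsection{Regularity for the anisotropic Stokes system}\label{stokes}

Fact (F2) is quoted in \cite{JJ} as classical, after a dilation of $x_i$. A dilation also changes the gradient and the divergence, so for completeness we give a proof by Nirenberg's method of tangential translations \cite{Ni}.

\begin{proof}[Proof of \textup{(F2)}]
Put $\mathcal L:=\sum_ka_k\partial_k^2$. By (F1), $-\mathcal Lw+\nabla\pi=h$ for some $\pi\in L^2$. There is a constant $c$ such that, for all $v\in H^1_0$ and $r\in L^2$,
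\begin{equation}\label{weak}
\|v\|_{H^1}+\|r\|\le c\Big(\|-\mathcal Lv+\nabla r\|_{H^{-1}}+\|\dv v\|+\Big|\int r\dx\Big|\Big).
\end{equation}
Indeed, the right inverse in (F1) reduces this to the case $\dv v=0$. Testing with $v$ then bounds $v$, and testing with a field whose divergence is $r$ minus its mean bounds $r$.

Let $Z\in C^1_c(\mathbb R^3)$ be a vector field tangent to $\partial\Omega$. Its flow $\Phi_s$ preserves $\Omega$, and $\nabla\Phi_s=\mathrm{Id}+O(s)$ uniformly. For $\varphi\in H^1_0$ we have $\|\varphi\circ\Phi_{-s}-\varphi\|=O(s)\|\varphi\|_{H^1}$. Test the equation for $(w,\pi)$ with $\varphi\circ\Phi_{-s}$, change variables, and subtract the equation tested with $\varphi$. This shows that the first term on the right of \eqref{weak} is $O(s)$ for
\[
(v,r)=(w\circ\Phi_s-w,\ \pi\circ\Phi_s-\pi).
\]
The other two terms are $O(s)$ by the chain rule and the same change of variables. Dividing by $s$ and letting $s\to0$, we obtain
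\[
Z\cdot\nabla w\in H^1,\qquad Z\cdot\nabla\pi\in L^2 .
\]

Fields $Z$ supported in $\Omega$ give interior regularity. Near $\partial\Omega$, extend the normal to a unit $C^1$ field $n$, write $\partial_n=n\cdot\nabla$, and take $Z=e_k-n_kn$ with a cutoff. In a neighborhood of the boundary, let $\equiv$ denote equality in $H^{-1}$ modulo $L^2$; this relation is preserved under multiplication by $C^1$ functions. Since $\partial_kw-n_k\partial_nw\in H^1$, we have
\[
\partial_l\partial_kw\equiv n_k\partial_l\partial_nw\equiv n_k\partial_n\partial_lw\equiv n_kn_l\zeta,\qquad \zeta:=\partial_n\partial_nw,
\]
and likewise $\nabla\pi\equiv n\,\partial_n\pi$. The identity $\partial_n\dv w=0$ and the equation now give
\[
n\cdot\zeta\equiv0,\qquad \Big(\sum_ka_kn_k^2\Big)\zeta\equiv n\,\partial_n\pi .
\]
The scalar product of the second relation with $n$ yields $\partial_n\pi\equiv0$. Hence $\zeta\equiv0$, and $w\in H^2$.
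\end{proof}

\subsection{Regularity of the density in the Parker problem}\label{density}

\begin{pro}
There are an equilibrium satisfying \eqref{RT}, \eqref{bal} and $\mathrm{C_r}<0$, and smooth data, for which the solution of \eqref{com}, \eqref{data} has $\varrho(t)\notin H^1$ for all small $t>0$.
\end{pro}

\begin{proof}
Choose $\bar\rho>0$ with $\bar\rho'$ positive, continuous and nowhere differentiable. Adding a large constant to $m_{\rm c}^2$ preserves \eqref{bal} and makes $\mathrm{C_r}<0$, by \eqref{upper} and \eqref{poin}. Take $\varrho_0=0$, $N_0=0$ and $u_0\in C_c^\infty(\Omega)$ with nonzero third component.

For small $t>0$, the function $\eta_3(t)\in H^2$ is continuous and not identically zero. It is therefore bounded away from zero on some ball. If $\varrho(t)\in H^1$, then $\bar\rho'=-(\varrho+\bar\rho\dv\eta)/\eta_3$ belongs to $W^{1,1}$ on that ball. As a function of $x_3$, it is then absolutely continuous on an interval, which is a contradiction.
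\end{proof}

\end{document}
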